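\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,dsfont}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\begin{document}

\title{Bisections of regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{bisection} of a graph is a partition of its vertices into two parts whose sizes differ by at most one. H\"aggkvist conjectured in 1978 that every $d$-regular graph has a bisection in which each vertex has at least $\frac{d-1}{2}$ neighbours in the opposite part. We disprove this conjecture, and show that no additive constant repairs it: for every large $d$ there is a $d$-regular graph in which every bisection leaves some vertex with fewer than
\[ \tfrac12 d-d^{1/16} \]
neighbours in the opposite part. The same holds for neighbours in a vertex's own part. Consequently, minimum degree $2k+k^{1/16}$ does not force a bisection in which all vertices have $k$ neighbours in the opposite part, or $k$ in their own part. For unrestricted bipartitions, minimum degree $2k+1$ suffices in both problems. On the positive side, an exchange argument shows that H\"aggkvist's bound holds up to an error controlled by the least eigenvalue.
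\end{abstract}

\section{Introduction}

\subsection{External bisections}
Given a bipartition of a graph, define the \emph{excess} of a vertex to be the number of its neighbours in its own part minus the number in the opposite part. We call the bipartition \emph{$c$-external} if every vertex has excess at most $c$. Equivalently, each vertex $v$ has at least $\frac12(d(v)-c)$ neighbours in the opposite part. A maximum cut is $0$-external, but its parts may have very different sizes. It is natural to ask how much is lost by insisting on a bisection.

H\"aggkvist conjectured in 1978 that every regular graph has a $1$-external bisection (see~\cite{JMYY}), and Bollob\'as and Scott~\cite{BS} later made the same conjecture for all graphs. Hartke and Seacrest~\cite{HS} studied a version for degree sequences, and Ban and Linial~\cite{BL} studied related questions on regular graphs. Ji, Ma, Yan and Yu~\cite{JMYY} refuted the Bollob\'as--Scott conjecture with complete tripartite graphs whose parts have distinct odd sizes. These graphs are not regular, and they have $2$-external bisections. Ji, Ma, Yan and Yu conjectured that, for some absolute constant $c$, every graph has a $c$-external bisection. Ma and Wu~\cite{MW} record this weaker conjecture as open.

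Our main result disproves H\"aggkvist's conjecture. It shows that even for regular graphs the error must grow polynomially with the degree.

\begin{theorem}\label{external}
For every sufficiently large $d$, there is a $d$-regular graph of even order in which every bisection has a vertex with fewer than $\frac12 d-d^{1/16}$ neighbours in the opposite part.
\end{theorem}

A polynomial error is also sufficient. Indeed, pair up the vertices of a $d$-regular graph and split each pair at random. The excess of a vertex is independent of all but at most $2d^2$ of the other excesses, apart from its sign. The Chernoff bound and the local lemma~\cite{AS} therefore give an $O(\sqrt{d\log d})$-external bisection. We have not determined the correct exponent.

\begin{problem}
Determine the order of magnitude of the least $c=c(d)$ for which every $d$-regular graph has a $c$-external bisection.
\end{problem}

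\subsection{Internal bisections and minimum degree}
One may instead ask that each vertex keep about half of its neighbours in its own part. For random graphs this is possible in a strong sense~\cite{FKNSS,MSS}. For regular graphs in general, the obstruction above appears again.

\begin{theorem}\label{internal}
For every sufficiently large $d$, there is a $d$-regular graph of even order in which every bisection has a vertex with fewer than $\frac12 d-d^{1/16}$ neighbours in its own part.
\end{theorem}

Let $f_{\rm ext}(k)$ be the least $\delta$ such that every graph of minimum degree at least $\delta$ has a bisection in which each vertex has at least $k$ neighbours in the opposite part. Define $f_{\rm int}(k)$ in the same way for neighbours in a vertex's own part. If the parts are only required to be non-empty, the corresponding values are $2k-1$, by taking a maximum cut, and $2k+1$, by a theorem of Stiebitz~\cite{St}. Ma and Wu~\cite{MW} proved that $f_{\rm ext}(k)$ and $f_{\rm int}(k)$ exist and are at most $(4+o(1))k$, and they suspect that the optimal constant is $2$. We obtain the following lower bound.

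\begin{corollary}\label{mindeg}
For all sufficiently large $k$, both $f_{\rm ext}(k)$ and $f_{\rm int}(k)$ exceed $2k+k^{1/16}$.
\end{corollary}

Regularity matters here. In an irregular graph, a vertex may have far fewer than half of its neighbours on the required side and still have more than half the minimum degree there.

\subsection{Exchanging two vertices}
Our positive result uses an argument of Falgas-Ravry, Markstr\"om and Verstra\"ete~\cite{FMV}. They showed that every $n$-vertex graph has a set of $\lfloor n/2\rfloor$ or $\lfloor n/2\rfloor+1$ vertices in which each vertex retains at least half of its degree. Their proof optimises the number of edges inside two parts of prescribed sizes, and then compares two vertices on opposite sides by exchanging them. With the sign reversed, the same argument settles H\"aggkvist's problem on one side of the bisection. Regularity then gives some control over the other side.

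\begin{theorem}\label{exchange}
Let $G$ be a graph of even order, and take a bisection with as many crossing edges as possible. Then in one of the two parts every vertex has excess at most $0$. If $G$ is regular with least eigenvalue $-\theta$, then the bisection is $\theta$-external.
\end{theorem}

To prove Theorem~\ref{external} we consider twins in an arbitrary $c$-external bisection. If two vertices with the same neighbours lie on opposite sides, then their common neighbourhood must be split almost evenly. Thus a class of such twins either lies on one side or imposes an approximate linear equation. Twin classes of odd size already appear in~\cite{JMYY}. The difficulty for us is that the class sizes of a regular graph cannot be chosen freely.

We overcome this by encoding each variable as a \emph{pair} of classes of equal size, and coupling the pairs by switchings which preserve degrees. The construction then has two ingredients. A Hadamard design shows that the equations cannot all hold, as in the classical lower bound for discrepancy~\cite{AS}. A binary tree then carries any failure to its root, where it destroys the balance. The tree uses geometrically growing weights, a device familiar from local search~\cite{SY}, and its logarithmic depth keeps the degree polynomial in $c$.

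\subsection{Notation}
All graphs are finite and simple. We identify a bipartition $V=X\sqcup Y$ with the function $\chi$ equal to $1$ on $X$ and $-1$ on $Y$, and write $\chi(S)=\sum_{x\in S}\chi(x)$. The excess of $x$ is then $\chi(x)\chi(N(x))$, where $N(x)$ is the neighbourhood of $x$. A bipartition of a graph of even order is a bisection precisely when $\chi(V)=0$. Note that $\chi$ is $c$-external if and only if $-\chi$ is. For a vector $z$ we write $\|z\|_1=\sum_i|z_i|$ and $\|z\|^2=\sum_i z_i^2$.

\section{Exchanges: proof of Theorem~\ref{exchange}}

\begin{proof}[Proof of Theorem~\ref{exchange}]
Let $X\sqcup Y$ be the bisection, and put $h(v)=\chi(N(v))$. Exchanging $x\in X$ with $y\in Y$ increases the number of crossing edges by
\[ h(x)-h(y)+2\cdot\mathds{1}_{xy}, \]
where $\mathds{1}_{xy}$ indicates whether $xy$ is an edge. By maximality, $h(x)\le h(y)$ for all such $x$ and $y$. Hence $h\le0$ on $X$ or $h\ge 0$ on $Y$, which is the first assertion.

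Now let $G$ be $d$-regular on $n$ vertices. Let $\mu$ be the largest excess, and suppose that $\mu>0$. By symmetry we may assume it is attained in $X$, so that $h\ge\mu$ on $Y$. Since $\sum_v h(v)=d\chi(V)=0$, we have
\[ -\theta n\le\sum_v\chi(v)h(v)=-2\sum_{y\in Y}h(y)\le-\mu n. \]
Thus $\mu\le\theta$.
\end{proof}

The next lemma records what can be said about twins.

\begin{lemma}\label{twins}
Let $c\ge1$ and let $\chi$ be $c$-external. Suppose that the vertices of a set $W$ all have the same neighbours outside $W$, and let $F$ be the sum of $\chi$ over these neighbours.
\begin{enumerate}[{\rm (i)}]\setlength\itemsep{0pt}
\item If $W$ is independent and $F>c$, then $\chi(W)=-|W|$.
\item If $W$ is a clique and $F\ge0$, then $\chi(W)\le c+1$.
\item If $W$ is a clique and $F>|W|+c+1$, then $\chi(W)=-|W|$.
\item If $W$ is a clique and $|F|\le c$, then $|\chi(W)|\le3c$.
\end{enumerate}
\end{lemma}

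\begin{proof}
Either $\chi(W)=-|W|$, or $W$ contains a vertex $x$ with $\chi(x)=1$. The excess of such an $x$ is $F$ if $W$ is independent, which proves (i). If $W$ is a clique then the excess is $F+\chi(W)-1$, so $\chi(W)\le c+1-F$. This proves (ii) and (iii). When $|F|\le c$ it gives $\chi(W)\le 2c+1\le 3c$, and applying the same bound to $-\chi$ proves (iv).
\end{proof}

\section{A switching construction}\label{construction}

Fix an integer $c\ge1$. Let $h$ be the least integer for which
\[ Q:=2^h-1>400c^2, \]
and let $q$ be the least odd multiple of $Q$ with $q\ge1000c\cdot12^h$. Then $q\le1001c\cdot12^h$. We shall prove the following more precise result.

\begin{theorem}\label{main}
For every $d\ge3\cdot10^6c\cdot144^h$, there is a $d$-regular graph on $2d-q+1$ vertices with no $c$-external bisection.
\end{theorem}

Fix such a $d$, and let $L$ be the largest multiple of $q$ with $120\cdot12^hL\le d$. Our choices give $d\le240\cdot12^hL$, and
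\begin{equation}\label{parameters}
L\ge20q,\qquad \frac{3cd}{q}\le 0.72L,\qquad c+1\le\frac q4 .
\end{equation}

\subsection{The base graph}
Let $P$ and $R$ be disjoint sets with $|P|=d-q+1$ and $|R|=d$. On $R$, place $\lfloor d/q\rfloor-1$ disjoint cliques of order $q$, which we call \emph{cells}. Between $q$ and $2q-1$ vertices of $R$ are left over, and on these we place any $(q-1)$-regular graph. One exists because $q-1$ is even. Finally, join every vertex of $P$ to every vertex of $R$. The resulting graph $G_0$ is $d$-regular and has even order.

\subsection{The control graph}
The switchings will be indexed by the edges of an auxiliary graph $H$, whose vertices we call \emph{nodes}. Begin with a rooted tree of depth at most $h$ with $Q$ leaves, in which every non-leaf has two children. Label the leaves $a_j$, where $j$ ranges over the non-zero vectors of $\mathbb F_2^h$. Give the root weight $L$. If a tree node $a$ has weight $\ell_a$, give its two children weights $4\ell_a$ and $8\ell_a$. Now add the following nodes.
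\begin{itemize}\setlength\itemsep{0pt}
\item For each non-leaf $a$, add a \emph{satellite} $a'$ of weight $2\ell_a$, adjacent only to $a$.
\item For each leaf $a$, add two \emph{satellites} $a'$ and $a''$, of weights $4\ell_a$ and $8\ell_a$, forming a triangle with $a$.
\item For each leaf $a_j$, add a \emph{test} $t_j$, adjacent only to $a_j$. Tests carry no weight.
\end{itemize}
Every weight other than that of the root is an even multiple of $L$. The tree nodes at depth $i$ have total weight at most $12^iL$, so
\begin{equation}\label{room}
q+\sum_v\ell_v\le q+13\sum_{i=0}^h12^iL\le15\cdot12^hL\le\frac d8 .
\end{equation}

\subsection{Rails and switchings}
To each node $v$ we assign two sets $R_v\subseteq R$ and $P_v\subseteq P$ of equal size, its \emph{rails}.

Choose one cell $C$, the \emph{core}, and divide it into sets $C_i$ of odd size $q/Q$, indexed by the non-zero vectors $i\in\mathbb F_2^h$. For $j\neq0$ let $B_j=\{i: i\cdot j=1\}$. Each $B_j$ has $2^{h-1}$ elements, each $i$ lies in $2^{h-1}$ of these sets, and any two distinct indices lie together in $2^{h-2}$ of them. Choose $Z\subseteq P$ with $|Z|=2^{h-1}q/Q\le q$, and put
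\[ R_{t_j}=\bigcup_{i\in B_j}C_i,\qquad P_{t_j}=Z. \]
For each weighted node $v$, let $R_v$ be a union of $\ell_v/q$ cells, and let $P_v$ be a set of $\ell_v$ vertices of $P$. We choose these sets pairwise disjoint and disjoint from $C\cup Z$, which is possible by \eqref{room}. A vertex is \emph{touched} if it lies in a rail. By \eqref{room}, each of $P$ and $R$ has at most $d/8$ touched vertices.

For every edge $uv$ of $H$, perform the following switching:
\begin{itemize}\setlength\itemsep{0pt}
\item delete all edges between $R_u$ and $P_v$, and all edges between $R_v$ and $P_u$;
\item add all edges between $R_u$ and $R_v$, and all edges between $P_u$ and $P_v$.
\end{itemize}
Only the rails of tests overlap, and distinct tests are adjacent to distinct leaves. Hence no pair of vertices is altered twice, every deleted pair was an edge, and every added pair was a non-edge. Let $G$ be the resulting simple graph.

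For any $\chi:V(G)\to\{-1,1\}$, define
\[ \tau_v=\chi(R_v)-\chi(P_v),\qquad g_v=\sum_{u\in N_H(v)}\tau_u . \]
Directly from the definition of the switchings, every vertex $x$ satisfies
\begin{equation}\label{field}
\chi(N_G(x))=\chi(N_{G_0}(x))+\sum_{v:\,x\in R_v}g_v-\sum_{v:\,x\in P_v}g_v .
\end{equation}
If $\chi$ is identically $1$ then every $\tau_v$ is zero, so \eqref{field} shows that $G$ is $d$-regular.

\section{Proof of Theorem~\ref{main}}

Suppose for a contradiction that $\chi$ is a $c$-external bisection of $G$. Put $\lambda=\chi(P)$, so that $\chi(R)=-\lambda$. We shall often use the trivial bounds $|\tau_v|\le2\ell_v$ for a weighted node $v$, and $|\tau_t|\le2q$ for a test $t$.

\subsection{The rails}

\begin{lemma}\label{lambda}
We have $|\lambda|\le c$.
\end{lemma}

\begin{proof}
Suppose not. By symmetry we may assume $\chi(R)>c$. Every untouched vertex of $P$ has neighbourhood $R$, and so has $\chi=-1$. Since $q\le d/8$, it follows that $\chi(P)\le-|P|+d/4\le-5d/8$, and hence $\chi(R)\ge5d/8$.

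In passing from $G_0$ to $G$, a vertex loses at most $d/8$ neighbours and gains at most $d/8$. Therefore $\chi(N(x))\ge 3d/8>c$ for every $x\in P$, and $\chi(N(x))\le-3d/8+q<-c$ for every $x\in R$. So $\chi=-1$ on all of $P$ and $\chi=1$ on all of $R$. This gives $\chi(V)=q-1\ne0$, a contradiction.
\end{proof}

Call a weighted node $v$ \emph{calm} if $|g_v+\lambda|\le c$, and \emph{locked} if $|g_v+\lambda|>2q$. By Lemma~\ref{lambda},
\begin{equation}\label{gbounds}
|g_v|\le2c\ \text{ if $v$ is calm},\qquad |g_v|\le3q\ \text{ if $v$ is not locked}.
\end{equation}

\begin{lemma}\label{rails}
Let $v$ be a weighted node.
\begin{enumerate}[{\rm (i)}]\setlength\itemsep{0pt}
\item If $v$ is locked, then $|\chi(R_v)|=\ell_v$ and $|\tau_v|=2\ell_v$.
\item If $v$ is calm, then $|\chi(W)|\le3c$ for every cell $W\subseteq R_v$.
\item If $|\tau_v|<\frac34\ell_v$, then $v$ is calm.
\end{enumerate}
\end{lemma}

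\begin{proof}
Put $F=g_v+\lambda$. By symmetry we may assume $F\ge0$. Lemma~\ref{twins} applies to each cell $W\subseteq R_v$, whose outside sum is $F$ by \eqref{field}. It also applies to the independent set $P_v$, whose outside sum is $-F$. Part (ii) follows from Lemma~\ref{twins}(iv).

Suppose that $v$ is not calm. Then Lemma~\ref{twins}(i), applied to $-\chi$, gives $\chi(P_v)=\ell_v$. Lemma~\ref{twins}(ii) gives $\chi(R_v)\le(c+1)\ell_v/q\le\ell_v/4$. Hence $\tau_v\le-\frac34\ell_v$, which proves (iii). If $v$ is locked, then Lemma~\ref{twins}(iii) gives $\chi(R_v)=-\ell_v$, which proves (i).
\end{proof}

\subsection{The tree}

\begin{lemma}\label{tree}
Every weighted node is calm or locked. If the root is not locked, then every weighted node is calm.
\end{lemma}

\begin{proof}
Let $a$ be a tree node of weight $\ell=\ell_a\ge20q$, and let $p$ be its parent. If $a$ is the root, put $\tau_p=0$. In all cases $|\tau_p|\le\ell/2$. We prove the following two statements by induction from the leaves to the root. Together they imply the lemma.
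\begin{enumerate}[(a)]\setlength\itemsep{0pt}
\item The node $a$ and each of its satellites is calm or locked.
\item If $a$ is not locked, then neither are its satellites and children, and $|\tau_a|\le\frac12|\tau_p|+6q$.
\end{enumerate}
We use \eqref{gbounds} and Lemma~\ref{rails} throughout.

First let $a$ be a leaf, with test $t$. Then
\[ g_{a'}=\tau_a+\tau_{a''},\qquad g_{a''}=\tau_a+\tau_{a'},\qquad g_a=\tau_{a'}+\tau_{a''}+\tau_p+\tau_t, \]
and therefore
\begin{equation}\label{leaf}
2\tau_a-\tau_t=g_{a'}+g_{a''}-g_a+\tau_p .
\end{equation}
If one satellite is locked, then the other has $|g|\ge8\ell-2\ell>3q$, and is locked as well. In that case
\[ |g_a|\ge16\ell-8\ell-\tfrac12\ell-2q>3q, \]
so $a$ is locked, and (a) and (b) hold. If neither satellite is locked, then $|\tau_{a'}|$ and $|\tau_{a''}|$ are at most $2\ell+3q<3\ell$, so both satellites are calm. If in addition $a$ is not locked, then \eqref{leaf} gives $|2\tau_a|\le|\tau_p|+11q$. This is the bound required in (b). It also shows that $|\tau_a|<\frac34\ell$, so $a$ is calm.

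Now let $a$ have children $b$ and $b^*$, of weights $4\ell$ and $8\ell$. Then
\[ g_{a'}=\tau_a,\qquad g_a=\tau_{a'}+\tau_b+\tau_{b^*}+\tau_p . \]
If $a$ is locked, then $|g_{a'}|=2\ell>3q$, so $a'$ is locked and we are done. Suppose that $a$ is not locked. By induction, a child which is not locked has $|\tau|\le\frac12|\tau_a|+6q\le\ell+6q$. If any of $b^*$, $b$, $a'$ were locked, then by considering the heaviest such node we would get
\[
|g_a|\ge
\begin{cases}
16\ell-8\ell-4\ell-\frac12\ell & \text{if it is } b^*,\\
8\ell-(\ell+6q)-4\ell-\frac12\ell & \text{if it is } b,\\
4\ell-2(\ell+6q)-\frac12\ell & \text{if it is } a'.
\end{cases}
\]
Each of these bounds exceeds $3q$, so none of the three nodes is locked. In particular $|\tau_a|=|g_{a'}|\le3q$, which proves (b) and shows that $a$ is calm. By induction $|\tau_b|$ and $|\tau_{b^*}|$ are now at most $8q$. Hence
\[ |\tau_{a'}|\le3q+16q+\tfrac12\ell<\tfrac34\cdot2\ell, \]
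and $a'$ is calm too.
\end{proof}

\begin{lemma}\label{calm}
Every weighted node is calm.
\end{lemma}

\begin{proof}
By Lemma~\ref{tree}, it suffices to show that the root is not locked. Suppose it is, and consider the contributions to $\chi(R)$.

Each locked node $v$ contributes $\chi(R_v)=\pm\ell_v$. The root has weight $L$ and all other weights are even multiples of $L$, so the locked nodes together contribute an odd multiple of $L$. Each cell in the rail of a calm node contributes at most $3c$ in absolute value, by Lemma~\ref{rails}(ii). So does each untouched cell, by Lemma~\ref{twins}(iv), since its outside sum is $\lambda$. There are at most $d/q$ cells. The core and the left-over vertices account for fewer than $3q$ further vertices. Using \eqref{parameters}, we obtain
\[ |\chi(R)|\ge L-\frac{3cd}{q}-3q\ge 0.13L>c, \]
contrary to Lemma~\ref{lambda}.
\end{proof}

\subsection{The core}
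It remains to show that the weighted nodes cannot all be calm. Write
\[ z_i=\chi(C_i),\qquad s=\sum_i z_i,\qquad \zeta=\chi(Z),\qquad w_j=\tau_{a_j},\qquad y_j=\tau_{t_j}=\sum_{i\in B_j}z_i-\zeta . \]
If $p$ is the parent of a leaf, then $|\tau_p|=|g_{p'}|\le2c$. Hence \eqref{gbounds} and \eqref{leaf} give $|2w_j-y_j|\le8c$, and so
\begin{equation}\label{response}
w_jy_j\ge\tfrac12y_j^2-4c|y_j|\ge\tfrac14y_j^2-16c^2 .
\end{equation}

By \eqref{field}, a vertex $x\in C_i$ has
\[ \chi(N(x))=\lambda+s-\chi(x)+\sum_{j:\,i\in B_j}w_j. \]
Some $x\in C_i$ has the same sign as $z_i$, and its excess is at most $c$. Multiplying this inequality by $|z_i|$ and using $|\lambda|\le c$, we get
\[ z_i\Bigl(s+\sum_{j:\,i\in B_j}w_j\Bigr)\le3c|z_i| . \]
A vertex $x\in Z$ has $\chi(N(x))=-\lambda-\sum_jw_j$, and the same reasoning gives $-\zeta\sum_jw_j\le2c|\zeta|$. Adding all these inequalities and applying \eqref{response}, we find
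\begin{equation}\label{upper}
s^2+\tfrac14\|y\|^2-16c^2Q\le s^2+\sum_jw_jy_j\le3c\|z\|_1+2c|\zeta| .
\end{equation}

On the other hand, the intersection properties of the sets $B_j$ give
\[ \sum_j\sum_{i\in B_j}z_i=\frac{Q+1}{2}\,s,\qquad \sum_j\Bigl(\sum_{i\in B_j}z_i\Bigr)^2=\frac{Q+1}{4}\bigl(\|z\|^2+s^2\bigr). \]
Setting $\xi=\zeta-\frac{Q+1}{2Q}s$, we deduce that
\begin{equation}\label{lower}
\|y\|^2=\frac{Q+1}{4}\Bigl(\|z\|^2-\frac{s^2}{Q}\Bigr)+Q\xi^2\ge\frac Q4\|z\|^2-\frac{s^2}{2}+Q\xi^2 .
\end{equation}
Now $|\zeta|\le|\xi|+\|z\|_1$ and $2c|\xi|\le\frac Q4\xi^2+c^2$. Combining these with \eqref{upper} and \eqref{lower} yields
\[ \frac{Q}{16}\|z\|^2\le5c\|z\|_1+16c^2Q+c^2 . \]
Each $z_i$ is an odd integer, because $|C_i|$ is odd. Hence $\|z\|_1\le\|z\|^2$ and $Q\le\|z\|^2$, and the right-hand side is at most $22c^2\|z\|^2$. Thus $Q\le352c^2$, which contradicts the choice of $Q$. Theorem~\ref{main} follows. \qed

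\section{Proofs of Theorems~\ref{external} and~\ref{internal} and Corollary~\ref{mindeg}}

\begin{proof}[Proof of Theorem~\ref{external}]
Take $c=\lceil2d^{1/16}\rceil$ in Section~\ref{construction}. The minimality of $h$ gives $2^h\le802c^2$. Since $\log_2144<7.2$, we have
\[ c\cdot144^h=O(c^{15.4})=o(d), \]
so Theorem~\ref{main} applies when $d$ is large. In the resulting graph, every bisection has a vertex of excess greater than $c$. This vertex has fewer than $\frac12(d-c)\le\frac12d-d^{1/16}$ neighbours in the opposite part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{internal}]
Choose $c$ as above, and apply Theorem~\ref{main} with $d+q$ in place of $d$. The resulting graph $G$ has $2d+q+1$ vertices, so its complement $G^c$ is $d$-regular. In a bisection $\chi(V)=0$, so a vertex of excess $e$ in $G$ has excess $-1-e$ in $G^c$. Hence every bisection of $G^c$ has a vertex of excess less than $-c$. This vertex has fewer than $\frac12d-d^{1/16}$ neighbours in its own part.
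\end{proof}

\begin{proof}[Proof of Corollary~\ref{mindeg}]
Let $d=2k+\lceil k^{1/16}\rceil$. Then $\frac12d-d^{1/16}\le k$, so Theorems~\ref{external} and~\ref{internal} show that $f_{\rm ext}(k)>d$ and $f_{\rm int}(k)>d$.
\end{proof}

\section{Concluding remarks}

$\bullet$ We have shown that the error in H\"aggkvist's problem lies between $d^{1/16}$ and $O(\sqrt{d\log d})$. The core of our construction needs only $O(c^2)$ tests. Most of the loss in the exponent comes from the weights on the tree, which we have not optimised. Our methods do not improve the upper bounds of Ma and Wu, and do not decide whether $f_{\rm ext}(k)$ and $f_{\rm int}(k)$ are $(2+o(1))k$.

\medskip

$\bullet$ {\bf Equitable partitions.} Lov\'asz~\cite{Lo} proved that a graph of maximum degree $\Delta$ can be split into $r$ parts, each inducing maximum degree at most $\lfloor\Delta/r\rfloor$. When $r>\Delta$, the Hajnal--Szemer\'edi theorem~\cite{HSz} says that the part sizes can be made to differ by at most one. The analogous statement for partitions into $\lceil(\Delta+1)/2\rceil$ forests was proved recently~\cite{GS,NZ}. Theorem~\ref{external} shows that for $r=2$, Lov\'asz's theorem has no such equitable form, even with an additive error of $\Delta^{1/16}$.

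\begin{problem}
For each fixed $r\ge3$, decide whether there is a constant $c_r$ such that every graph of maximum degree $\Delta$ has an equitable partition into $r$ parts, each inducing maximum degree at most $\Delta/r+c_r$.
\end{problem}

$\bullet$ {\bf Sparse graphs.} Our examples have fewer than $2d$ vertices. When the order is much larger than the degree, there may be room to correct the balance in many distant places.

\begin{problem}
Is there an absolute constant $c$ such that, for each $d$, all but finitely many $d$-regular graphs have a $c$-external bisection?
\end{problem}

\end{document}
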